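\documentclass[preprint,12pt]{elsarticle}
\usepackage{amsmath,amssymb,amsthm,bm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Rea}{\operatorname{Re}}

\begin{document}

\begin{frontmatter}
\title{Driven-Dissipative Dynamics of Many Atomic Ensembles in a Bad Cavity: From Quasiperiodicity to Synchronized Hyperchaos of Every Order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Simulations show that two incoherently pumped atomic ensembles in a bad cavity pass from two-frequency quasiperiodicity to chaos, and then to synchronized chaos. We prove that with more ensembles the same mean-field equations approximate any smooth flow on a torus while remaining exactly synchronized. This holds at every repump rate and for ensembles of equal size, with only their number and level spacings adjusted. All but an arbitrarily small fraction of initial conditions converge to the synchronized motion. An arbitrarily small retuning makes it quasiperiodic, with as many frequencies as desired. As a consequence, there is synchronized chaos with any number of positive Lyapunov exponents, and it survives small changes of the parameters. We also determine the largest possible number of positive exponents up to a constant factor. It is proportional to the ratio of the total collective decay rate to the repump rate when this ratio is large. The mechanism is four-wave mixing, whose effect on the phases of the ensembles we calculate explicitly.
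\end{abstract}
\end{frontmatter}

\tableofcontents

\section{Introduction}

Weak interactions among several self-sustained oscillations can destroy their regularity. This is the content of the scenario of Ruelle, Takens and Newhouse: a quasiperiodic flow with three or more frequencies can be turned into a flow with a strange attractor by a small perturbation \cite{RT,NRT}. Their perturbation is chosen freely among all vector fields. A physical system offers only its own control parameters, so two questions remain for any given model: \textbf{(1)} whether these parameters can produce the required perturbation, and \textbf{(2)} how complicated the resulting motion can be.

In this paper we answer both questions for atomic ensembles that are pumped incoherently and decay collectively through one strongly damped cavity mode \cite{Xu}. Patra, Altshuler and Yuzbashyan mapped out the phases of two such ensembles \cite{PAY1,PAY2,PAY3}. At small detuning and repump rate they found numerically that quasiperiodicity gives way to chaos, and that the two chaotic ensembles eventually synchronize. They could discern only two frequencies, and they proposed the study of more than two ensembles \cite{PAY2}. For two ensembles the synchronized motion takes place in three dimensions, which leaves no room for the three-torus required in \cite{NRT}.

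Closely related Bloch equations describe spin masers with feedback. Quasiperiodicity and chaos have been found there for two Larmor frequencies \cite{Wang1,Wang2} and for a continuum of them \cite{Wang3}, and have been observed in a pair of vapor cells \cite{Expt}. It is also understood that species with well separated frequencies oscillate almost independently \cite{Wang3}. In these works the evidence for chaos comes from simulation or measurement.

Our results are analytic, and Table~\ref{tab} compares them with those of \cite{PAY2}. We state them in Sect.~\ref{sec:model}. In Sect.~\ref{sec:qp} we reduce widely detuned ensembles to equations for their phases, and show that one large pair of ensembles synchronizes all other pairs. In Sect.~\ref{sec:chaos} we arrange resonances into closed rings, so that two rings supply one Fourier term of a prescribed vector field.

\begin{table}[ht]
\centering
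\begin{tabular}{|l|c|c|}
\hline
 & Two ensembles \cite{PAY2} & Many ensembles\\
\hline\hline
Method & numerical & proof\\
\hline
Repump rate & small & arbitrary\\
\hline
Frequencies & two, unsynchronized & unlimited, synchronized\\
\hline
Positive exponents & at least one & unlimited\\
\hline
\end{tabular}
\caption{Quasiperiodicity and synchronized chaos of equal ensembles in a bad cavity.}
\label{tab}
\end{table}

Several ingredients are borrowed. Phase coupling through combination tones goes back to Lamb's laser theory \cite{Lamb}. Resonances have been used to select the couplings in oscillator networks \cite{HI}, and can make oscillator populations chaotic \cite{KP}. Proving complexity by realizing arbitrary vector fields on invariant manifolds is a strategy known from population models \cite{Smale}, parabolic equations \cite{Polacik} and ideal fluids \cite{TdL}. The difficulty here is that there is no coupling matrix to design, because every atom sees the same field.

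\section{Mean-field Equations for Many Ensembles}\label{sec:model}

Let ensemble $j$ have $N_j$ atoms with level spacing $\omega_j$, measured in a rotating frame. Put $p_j=N_j\Gamma_c/2$, where $\Gamma_c$ is the decay rate through the cavity, and let $W>0$ be the repump rate. The classical spins $\bm s^j$, with $s^j_+=s^j_x+\imath s^j_y$, obey
\begin{equation}\label{mf}
\begin{aligned}
\dot s^j_+&=\Big(\imath\omega_j-\frac W2\Big)s^j_++s^j_zE,\qquad E=\sum_k p_ks^k_+,\\
\dot s^j_z&=W(1-s^j_z)-\Rea\big(s^j_+\bar E\big).
\end{aligned}
\end{equation}
\emph{Equal ensembles} have $p_j=1/2$ in the units $N\Gamma_c=1$. Equations \eqref{mf} are then those derived in \cite{PAY1} for any number of ensembles. We write $P=\sum_jp_j$. Spins that start in the unit ball stay there, because $d|\bm s^j|^2/dt=W(1-|\bm s^j|^2)-W(1-s_z^j)^2$.

Ensembles with the same level spacing act as a single one. Their weighted mean obeys \eqref{mf} with the $p_j$ added up. The difference of two of their spins is only rotated and damped, so it decays at least as fast as $e^{-Wt/2}$. Groups of equal ensembles therefore realize any $p_j\in\{\frac12,1,\frac32,\dots\}$.

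Equations \eqref{mf} are invariant under a common rotation about the $z$-axis. We call a configuration \emph{mirror symmetric} if the labels come in pairs $\pm j$ with $\omega_{-j}=-\omega_j$ and $p_{-j}=p_j$. The exchange $(s^j_+,s^j_z)\to(\bar s^{-j}_+,s^{-j}_z)$ is then a $\Z_2$ symmetry. For each constant $\Phi$, the relations
\begin{equation}\label{sync}
s_+^{-j}=e^{2\imath\Phi}\,\bar s_+^{j},\qquad s_z^{-j}=s_z^j\qquad\text{for all }j
\end{equation}
define an invariant slice. The union of the slices is the \emph{synchronization manifold}. For one pair it is the manifold of \cite{PAY2}. Lyapunov exponents transverse to it are called conditional.

\subsection{Main Results}

Fix an integer $r\ge1$. We call a compact invariant manifold \emph{normally attracting} if perturbations transverse to it decay exponentially, at a rate exceeding $r$ times the fastest contraction rate along it. The symbol $o(1)$ denotes functions that tend to zero in the $C^r$ norm as $\eps\to0$.

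\begin{theorem}\label{th1}
Let $W>0$, let $X$ be a smooth vector field on the torus $\T^d$, $d\ge1$, and let $\Delta>0$. There are an even number $n$, a constant $\tau>0$, a constant vector $\Omega_y$, and $C^r$ functions $\tilde X,Y$ on $\T^d$ with $\|\tilde X-X\|_{C^r}<\Delta$, for which the following holds. For every sufficiently small $\eps>0$, one can give $n$ equal ensembles mirror-symmetric level spacings such that:

\textbf{(a)} The slice $\Phi=0$ of \eqref{sync} contains an invariant torus $S$ of dimension $D>d$. The union of its rotated copies is normally attracting in the full phase space.

\textbf{(b)} $S$ contains an invariant torus $M$ with angles $(x,y)$, $x\in\T^d$, on which
\begin{equation}\label{main}
\dot x=\tau\eps^2\big[\tilde X(x)+o(1)\big],\qquad
\dot y=\frac{\Omega_y}{\eps}+\tau\eps^2\big[Y(x)+o(1)\big].
\end{equation}

\textbf{(c)} All initial conditions with $|\bm s^j|\le1$, except for a fraction less than $\Delta$ of their volume, converge exponentially to a rotated copy of $M$.

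\textbf{(d)} A mirror-symmetric change of the level spacings by $O(\eps^2)$ makes the motion on $S$ quasiperiodic, with $D$ rationally independent frequencies. Statement (a) holds throughout this change.
\end{theorem}

We say that a mirror-symmetric configuration has \emph{synchronized chaos of order $q$} if it has a compact attracting set inside the synchronization manifold with two properties. The conditional exponents on this set are negative. Along every trajectory in a neighborhood of it, a $q$-dimensional space of perturbations grows exponentially.

\begin{theorem}\label{th2}
There is an absolute constant $C$ such that for all $q\ge1$ and $W>0$:

\textbf{(a)} Synchronized chaos of order $q$ occurs for a suitable number of equal ensembles. It also occurs at any prescribed $P\ge CqW$, with at most $2Cq$ ensembles of suitable sizes. It persists under small mirror-symmetric changes of the parameters. Under arbitrary small changes, a nearby attracting set with $q$ expanding directions persists.

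\textbf{(b)} For any number of ensembles and any level spacings, a trajectory with $|\bm s^j|\le1$ has fewer than $4P/W$ positive Lyapunov exponents.
\end{theorem}

\subsection{Persistence of Invariant Manifolds}

We use the following theorem repeatedly; see \cite{Fenichel} and \cite[Theorem 4.1]{HPS}.

\medskip\noindent\textbf{(P)} \emph{Let a vector field have a normally attracting manifold $M_0$. Every sufficiently $C^r$-close field has a unique invariant manifold $C^r$-close to $M_0$. It is normally attracting and depends continuously on the field. Trajectories from a fixed compact subset of the basin of $M_0$ converge exponentially to trajectories on the new manifold. The initial points of the latter, called asymptotic phases, also depend continuously on the field.}
\medskip

Suppose a compact group of rotations preserves the unperturbed field and $M_0$. Then (P) holds uniformly when a generator of this group, however large, is added to both fields. To see this, pass to the co-rotating frame. The time-one map is a rotation composed with a small perturbation of the original time-one map, and the rotations form a compact set. This remark covers all the large frequencies below.

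\section{Quasiperiodicity and Four-Wave Mixing}\label{sec:qp}

\subsection{Equations for the Phases}

Put $\gamma=W/2$ and $I_j=W(p_j-\gamma)$. An isolated ensemble with $I_j>0$ lases with $|p_js^j_+|^2=I_j$, so we call $I_j$ its intensity. Take distinct numbers $\Omega_j$ and set
\begin{equation}\label{omega}
\omega_j=\frac{\Omega_j}{\eps}+\eps\sum_{k\ne j}\frac{\gamma^2-I_k/2}{\Omega_j-\Omega_k}+\eps^2\nu_j .
\end{equation}
The middle term compensates frequency pulling. The $\nu_j$ are fine-tuning parameters in an arbitrary fixed bounded set.

\begin{lemma}\label{lem:phase}
Let all $I_j>0$. For small $\eps$, Eqs.~\eqref{mf} have a normally attracting torus with angles $\theta_j=\arg s_+^j+O(\eps)$, on which
\begin{gather}
\dot\theta_j=\frac{\Omega_j}{\eps}+\eps^2\big[\nu_j+V_j(\theta)+o(1)\big],\label{phase}\\
V_j=\gamma\sum C^{km}_{jl}\sqrt{\frac{I_kI_lI_m}{I_j}}\,\sin(\theta_k+\theta_m-\theta_l-\theta_j).\label{V}
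\end{gather}
The sum runs over $l$ and unordered pairs $\{k,m\}$ with $k,m\neq j$ that satisfy the resonance condition $\Omega_j+\Omega_l=\Omega_k+\Omega_m$. The coefficients are real and depend only on the $\Omega$'s. For four distinct indices,
\begin{equation}\label{coef}
C^{km}_{jl}=\frac1{(\Omega_j-\Omega_k)(\Omega_j-\Omega_m)} .
\end{equation}
Any compact set on which all $s_+^j\ne0$ lies in the basin of the torus for small $\eps$, and the asymptotic phases tend to $\arg s^j_+$. The axial symmetry acts on the torus by a common shift of the $\theta_j$. For mirror-symmetric data, the exchange acts by $\theta_j\to-\theta_{-j}$.
\end{lemma}

The proof is in \ref{app}. We call
\begin{equation}\label{model}
\theta'=\nu+V(\theta)
\end{equation}
the \emph{phase model}, where the prime is the derivative with respect to $\eps^2t$. It is invariant under the closure of the group of shifts $\theta\to\theta+\Omega t$. Multiplying all $I_j$ and $\nu_j$ by one positive number only rescales its time.

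\subsection{Stability of the Synchronization Manifold}

From now on $\Omega_{-j}=-\Omega_j$, $\nu_{-j}=-\nu_j$ and $I_{-j}=I_j$, with $\Omega_j>0$ for $j>0$. Let $S$ be the subtorus $\theta_{-j}=-\theta_j$. It is the fixed set of the exchange, so it is exactly invariant and lies in the slice $\Phi=0$. Its dimension $D$ is the number of pairs.

The relations $\Omega_j+\Omega_{-j}=\Omega_k+\Omega_{-k}$ always hold, and we call them \emph{mirror resonances}. A pair $\pm*$ is a \emph{master pair} if $\Omega_*$ is the smallest positive frequency and takes part in no other resonances. Write
\begin{equation}
\theta_{\pm j}=\Phi\pm\varphi_j+\zeta_j/2\quad(j>0),\qquad\zeta_*=0 .
\end{equation}
For $|\zeta_j|<\pi$ these are coordinates, up to a joint shift of $\Phi$ and all $\varphi_j$ by $\pi$. The rotated copies of $S$ make up the set $\zeta=0$.

\begin{lemma}\label{lem:master}
Fix the frequencies and all intensities except that of a master pair. The phase model on $\zeta=0$ does not depend on $I_*$. For large $I_*$ this set is normally attracting, for all $\nu$ at once. For fixed $\nu$ and $I_*\to\infty$, its basin contains any given compact subset of $\{|\zeta_j|<\pi\}$, and the asymptotic phase of $(\Phi,\varphi,\zeta)$ tends to $(\Phi,\varphi,0)$.
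\end{lemma}

\begin{proof}
The intensity $I_*$ cancels from $V_{\pm*}$. For $j\ne*$, it enters both $V_j$ and $V_{-j}$ through the single term $-\gamma I_*\sin\zeta_j/(\Omega_j^2-\Omega_*^2)$. Hence $\Phi'$ and $\varphi'$ do not contain $I_*$, while
\begin{equation}\label{zeta}
\zeta_j'=-\frac{WI_*}{\Omega_j^2-\Omega_*^2}\sin\zeta_j+(\text{terms independent of }I_*\text{ and }\nu).
\end{equation}
Transverse contraction is proportional to $I_*$, and the rest of the Jacobian is bounded independently of $I_*$ and $\nu$. This gives normal attraction. After time is rescaled by $I_*$, the model is an $O(1/I_*)$ perturbation of one in which $\Phi,\varphi$ are frozen and each $\zeta_j\in(-\pi,\pi)$ relaxes to zero. The last statement follows from (P).
\end{proof}

As an example, take two pairs with $\Omega_1<\Omega_2\neq3\Omega_1$. Equation \eqref{V} gives $\zeta'=-W(I_1-I_2)\sin\zeta/(\Omega_2^2-\Omega_1^2)$. For $p_1\ne p_2$, the largest conditional exponent is therefore, to leading order,
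\begin{equation}\label{four}
\lambda_c=-\frac{W^2(p_1-p_2)}{\omega_2^2-\omega_1^2}.
\end{equation}
Synchronization is stable when the inner pair contains more atoms.

\subsection{Quasiperiodicity with Many Frequencies}

We need the Arnold--Moser theorem in the form given in \cite[Annexe]{Herman}. Let $R_\varpi$ be a Diophantine translation of $\T^D$. For some finite $r_0$, every diffeomorphism $f$ that is $C^{r_0}$-close to $R_\varpi$ can be written as
\[
f=R_{\lambda(f)}\circ H^{-1}\circ R_\varpi\circ H .
\]
Here $H$ is a diffeomorphism near the identity and $\lambda(f)$ depends continuously on $f$. In particular, $\lambda(R_{\varpi+\beta})=\beta$ for small $\beta$.

\begin{lemma}\label{lem:qp}
There is a bounded set of $\nu$ that contains, for every small $\eps$, a value at which the flow on $S$ is quasiperiodic with $D$ rationally independent frequencies.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:phase} with $r_0$ in place of $r$. Over a time $t_0/\eps^2$, the flow on $S$ is the map
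\[
f:\ \varphi\mapsto\varphi+t_0\big(\Omega/\eps^3+\nu\big)+O(t_0),
\]
where the remainder is bounded in $C^{r_0}$ in terms of $V$ alone once $\eps$ is small. Choose $\nu^0\in[0,2\pi/t_0)^D$ with $t_0(\Omega/\eps^3+\nu^0)=\varpi$ modulo $2\pi$. Put $\nu=\nu^0+\beta/t_0$, with $\beta$ in a small fixed ball about zero.

For small fixed $t_0$, the map $\beta\mapsto\lambda(f)$ is continuous and uniformly close to the identity. By Brouwer's theorem it has a zero, at which $f$ is conjugate to $R_\varpi$. A continuous map that commutes with $R_\varpi$ is a translation, since the orbits of $R_\varpi$ are dense. The conjugated flow is therefore linear, and its orbits are dense.
\end{proof}

\section{Synchronized Chaos}\label{sec:chaos}

On $S$ the terms due to mirror resonances vanish. Consider a relation $\Omega_j+\Omega_l=\Omega_k+\Omega_m$ among four distinct positive frequencies. It gives three terms in $V_j$, with partners $(l;k,m)$, $(-k;-l,m)$ and $(-m;k,-l)$. They contain the same sine on $S$, and their coefficients \eqref{coef} add up to $2\Omega_j/\Pi$, where
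\[
\Pi=(\Omega_j-\Omega_k)(\Omega_j-\Omega_m)(\Omega_j+\Omega_l).
\]
Exchanging $j$ and $l$ preserves $\Pi$. Exchanging $(j,l)$ with $(k,m)$ reverses both $\Pi$ and the sine. The relation thus contributes
\begin{equation}\label{push}
\frac{\Omega_i}{I_i}\,J,\qquad J=\frac{W}{\Pi}\sqrt{I_jI_kI_lI_m}\,\sin(\varphi_k+\varphi_m-\varphi_j-\varphi_l),
\end{equation}
to $\varphi_i'$ for each $i\in\{j,k,l,m\}$. All four phases are pushed in the \emph{same} direction, although they enter the sine with different signs. This is what lets us choose the direction of a force independently of its Fourier harmonic.

\subsection{Mechanism: Rings of Resonances}\label{sec:rings}

We list only the positive frequencies. They are built from positive numbers $u,\xi_0,\dots,\xi_4,\xi_*$ and one number $\xi_R$ for each ring $R$, all rationally independent.

\begin{enumerate}
\item There are $d+2$ \emph{base} ensembles, with $\Omega_a=\xi_0+2^au$ and $I_a=1$ for $a=1,\dots,d+2$.
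\item There are four \emph{guide} ensembles, with frequencies $\xi_1,\dots,\xi_4$ and intensity one.
\item Each \emph{ring} is a closed path in $\Z^3$, described below. Its site $(n_1,n_2,n_3)$ carries an ensemble of frequency
\[
\xi_R+n_1(\xi_1-\xi_2)+n_2(\xi_3-\xi_4)+n_3u ,
\]
with $\xi_R$ large enough to make all of these positive.
\item The master frequency $\xi_*$ is smaller than all the others.
\end{enumerate}

The vectors $K\in\Z^{d+2}$ with $\sum_aK_a=\sum_a2^aK_a=0$ form a direct summand of rank $d$. Choose a basis $K^{(1)},\dots,K^{(d)}$ and define $x_i=\sum_aK^{(i)}_a\varphi_a$. Every harmonic $k\cdot x$, $k\in\Z^d$, equals $K\cdot\varphi$ for one such $K$.

Given $k$ and two base labels $a\ne b$, write
\begin{equation}\label{steps}
k\cdot x=\sum_{t=1}^T(\varphi_{a_t}-\varphi_{b_t}),\qquad a_t\neq b_t .
\end{equation}
Using a third base label $c$, append the terms $(a,b),(b,c),(c,a)$ once or twice. We may thus assume that $T$ is odd and that $(a,b)$ occurs.

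Take the boundary of a large square in $\Z^2$ and mark $T$ pairwise nonadjacent lattice points on it. Go around it once in unit steps. At the $t$-th marked point, insert a single vertical step of height $2^{a_t}-2^{b_t}$. The heights add up to zero, so the path closes in $\Z^3$. This is the ring, and it has an odd number of sites.

Each step $i\to i+1$ changes the frequency by the difference of two base or two guide frequencies. It therefore gives a resonance, which we call link $i$. If these two ensembles are $a(i)$ and $b(i)$, the phase of the link is
\begin{equation}\label{link}
\vartheta_i=\varphi_i-\varphi_{i+1}+\varphi_{a(i)}-\varphi_{b(i)},\qquad\text{and}\qquad\sum_i\vartheta_i=k\cdot x .
\end{equation}

\begin{lemma}\label{lem:res}
Every resonance is a mirror resonance, a link, or a relation among ring ensembles only.
\end{lemma}

\begin{proof}
A resonance is a vanishing signed sum of four positive frequencies, with repetitions allowed. If the terms cancel in pairs, it enters \eqref{V} only as a mirror resonance. Assume that they do not. Each $\xi_R$ must cancel, so the sum contains zero, two or four ring frequencies. Four is allowed by the statement.

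Suppose it contains none. A guide or master frequency can cancel only against itself, which forces pairwise cancellation. Four base frequencies require $2^a+2^b=2^c+2^e$, which forces $\{a,b\}=\{c,e\}$. This case is therefore impossible.

Suppose it contains two. They belong to distinct sites of one ring and have opposite signs. By rational independence, the sites differ by $(\pm1,0,0)$, $(0,\pm1,0)$ or $(0,0,2^a-2^b)$. In each case the other two frequencies are uniquely determined.

Two sites above the same planar point are the ends of a vertical step. Two adjacent planar points are consecutive on the boundary of the square, and at most one of them is marked. Exactly one pair of sites above them has equal heights, and this pair is a step of the path. In both cases the resonance is a link.
\end{proof}

In particular, $\pm*$ is a master pair.

\subsection{Force Exerted by a Ring}\label{sec:force}

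Choose one site of a ring as its \emph{root}. Label the sites $i=-\ell,\dots,\ell$, with the root at $0$, so that link $\ell$ closes the ring by joining $\ell$ to $-\ell$. Set
\begin{equation}\label{hier}
I_i=\eta\,w\,\rho^{2|i|},\qquad\nu_i=\hat\nu_i/\rho,\qquad\hat\nu_0=0 .
\end{equation}
Here $w>0$. We choose $\rho$ small first and $\eta$ small afterwards. For the base ensembles put $\nu_a=\eta\hat\nu_a$, and for the guides and the master put $\nu=0$.

By \eqref{push}, link $i$ has $J_i=\kappa_i\sqrt{I_iI_{i+1}}\sin\vartheta_i$, where $\kappa_i\ne0$ depends only on $W$ and the frequencies. Base and guide phases move at a rate proportional to $\eta$. By \eqref{V}, resonances among ring ensembles add terms proportional to $\eta$ to the ring velocities. Hence
\begin{equation}\label{ringeq}
\varphi_i'=\nu_i+\frac{\Omega_i}{I_i}\,(J_{i-1}+J_i)+O(\eta),
\end{equation}
with cyclic indices. The displayed terms do not depend on $\eta$. In this subsection we drop the $O(\eta)$ terms and freeze the base and guide phases. The variables are then the $\vartheta_i$ with $i\ne\ell$, and $\vartheta_\ell=k\cdot x-\sum_{i\ne\ell}\vartheta_i$.

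On a cycle of odd length the linear map $(J_i)\mapsto(J_{i-1}+J_i)$ is invertible. Let $\sigma_i=\pm1$ be the solution of $\sigma_{i-1}+\sigma_i=2\delta_{i0}$. It equals $+1$ on the two links at the root and alternates from there.

\begin{lemma}\label{lem:ring}
Given $A>0$ and an angle $\alpha$, one can choose the $\hat\nu_i$ and $w=w(\rho)$ so that for small $\rho$ the ring has an exponentially stable locked state $\vartheta^0(x)$, smooth in $x$, in which
\begin{equation}\label{force}
J_i=\eta\big[A\,\sigma_i\sin(k\cdot x+\alpha)+O(\rho)+\mathrm{const}_i\big].
\end{equation}
The remainder is $O(\rho)$ in $C^r$, and the constants do not depend on $x$ or $\eta$. As $\rho\to0$, the basin contains compact sets of $\vartheta$, independent of $x$, whose relative measure tends to one.
\end{lemma}

\begin{proof}
Equations \eqref{hier} and \eqref{ringeq} give $\rho\varphi_0'=O(\rho^2)$ and, for $i=1,\dots,\ell$,
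\begin{align*}
\rho\varphi_i'&=\hat\nu_i+\Omega_i\kappa_{i-1}\sin\vartheta_{i-1}+O(\rho),\\
\rho\varphi_{-i}'&=\hat\nu_{-i}+\Omega_{-i}\kappa_{-i}\sin\vartheta_{-i}+O(\rho).
\end{align*}
In this proof negative subscripts label ring sites, whose frequencies are all positive. After time is rescaled, the equations $\vartheta_i'=\varphi_i'-\varphi_{i+1}'$ are smooth at $\rho=0$. There they are triangular, since each site follows its neighbor on the side of the root.

By the choice of $\hat\nu$, any prescribed values of the $\vartheta_i$, $i\neq\ell$, form an equilibrium at $\rho=0$. It is exponentially stable if $\kappa_i\cos\vartheta_i$ is positive for $i\ge0$ and negative for $i<0$. Each angle may thus be chosen in an open half circle. There are at least three angles, so their sum $\alpha_0$ can take any value.

Each equation of the triangular system has one sink and one source once the preceding angles have converged. By induction, every solution converges to one of finitely many hyperbolic equilibria. The stable manifolds of the unstable ones have measure zero. The implicit function theorem and (P) now give $\vartheta^0(x)$ and the statement about its basin. Moreover,
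\begin{equation}\label{closing}
J_\ell=\eta w\rho^{2\ell}\kappa_\ell\sin\big(k\cdot x-\alpha_0+O(\rho)\big).
\end{equation}

In the locked state all sites have a common velocity $v(x)$. Equation \eqref{ringeq} becomes the exact linear relation
\[
J_{i-1}+J_i=\frac{I_i}{\Omega_i}\big(v(x)-\nu_i\big).
\]
Its solution is $J_i=\mu_iv(x)+\mathrm{const}$, where $\mu_{i-1}+\mu_i=I_i/\Omega_i$. By \eqref{hier}, $\mu_i=(I_0/2\Omega_0)[\sigma_i+O(\rho^2)]$. Eliminating $v$ gives
\[
J_i=\big[\sigma_i\sigma_\ell+O(\rho^2)\big]J_\ell+\mathrm{const},
\]
with constants proportional to $\eta$. Take $w=A/(|\kappa_\ell|\rho^{2\ell})$ in \eqref{closing}. Choose $\alpha_0=-\alpha$ if $\sigma_\ell\kappa_\ell>0$, and $\alpha_0=\pi-\alpha$ otherwise. This yields \eqref{force}.
\end{proof}

Now take two rings of the same shape, with the same $A$ and $\alpha$ but different $\xi_R$. Place their roots at the two ends of a link with base labels $(a,b)$. The sum of their sign patterns is $2$ on this link and $0$ on all others, because this pattern solves the sum of the two defining equations. By \eqref{push}, the two rings together add to the vector of base velocities
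\begin{equation}\label{pair}
\eta\big[2A\sin(k\cdot x+\alpha)\,(\Omega_a\bm 1_a+\Omega_b\bm 1_b)+O(\rho)+\mathrm{const}\big],
\end{equation}
where $\bm 1_a$ is the $a$-th unit vector.

\subsection{Prescribed Dynamics: Proof of Theorem~\ref{th1}}\label{sec:proof}

\paragraph{The vector field}
Choose a trigonometric polynomial $X_1$ with $\|X_1-X\|_{C^r}<\Delta/2$. Since there are at least three base labels, the vectors $\Omega_a\bm 1_a+\Omega_b\bm 1_b$ span $\mathbb R^{d+2}$. Their images $\bm f_{ab}$ under the map $\varphi\mapsto x$ therefore span $\mathbb R^d$. Thus $X_1$ is a constant plus a sum of terms $2A\sin(k\cdot x+\alpha)\bm f_{ab}$, at most one for each harmonic and each pair $(a,b)$. Assign two rings to every term, as in \eqref{pair}. The number of ensembles is bounded in terms of $d$ and the set of harmonics of $X_1$.

As angles on $S$ we use $x$, the phases $\vartheta$ of all nonclosing links, and the remaining angles $y$. The latter are two base combinations that complete $x$ to an integer basis, the guide and master phases, and the root phases. The shifts $\varphi\to\varphi+\Omega t$ fix $x$ and $\vartheta$, and move $y$ with rationally independent frequencies $\Omega_y$. The phase model is invariant under these shifts, so it does not depend on $y$. Consequently
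\begin{equation}\label{slowfast}
x'=\eta F(x,\vartheta),\qquad\vartheta'=G(x,\vartheta)+O(\eta)
\end{equation}
is a closed system. Here $G$ describes the rings of Sect.~\ref{sec:force}, and $F$ does not depend on $\eta$.

By \eqref{pair}, a suitable choice of the $\hat\nu_a$ gives $F(x,\vartheta^0(x))=X_1(x)+O(\rho)$. Fix $\rho$ small. At $\eta=0$ the graph of $\vartheta^0$ is a normally attracting manifold of equilibria. By (P) it persists for small $\eta$. It gives an invariant torus $M_0\subset S$ of the phase model, on which
\begin{equation}\label{skew}
x'=\eta\tilde X(x),\qquad y'=\eta Y(x),\qquad\|\tilde X-X\|_{C^r}<\Delta .
\end{equation}
The $y$ directions are neutral, so $M_0$ is normally attracting in $S$. By Lemma~\ref{lem:ring}, we may assume that its basin fills more than $1-\Delta/4$ of $S$.

Fix $\eta$ and take $I_*$ large. By Lemma~\ref{lem:master}, the rotated copies of $S$, and those of $M_0$, form normally attracting manifolds of the full phase model. The basin of the second contains a compact set $\Theta$ of relative measure greater than $1-\Delta/2$.

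\paragraph{Equal ensembles}
Multiply all $I_j$ and $\nu_j$ by a large number $g$. Then round each $p_j$ to the nearest multiple of $1/2$, which changes $I_j$ by at most $W/4$. After time is rescaled by $g$, the rounding perturbs the phase model by $O(1/g)$ in $C^r$. It keeps the mirror symmetry and the resonances, and hence the independence of $y$. By (P), all the conclusions above survive, with slightly different $\tilde X$ and $Y$. Realize each $p_j$ by a group of equal ensembles, and put $\tau=g\eta$.

\paragraph{The mean-field equations}
We choose $\eps$ last. By Lemma~\ref{lem:phase}, the motion on the invariant torus is an $o(1)$ perturbation of the phase model plus the rotation $\Omega$. This rotation preserves $S$ and $M_0$. Since $S$ is exactly invariant, (P) and its uniqueness statement give (a). Applying (P) inside $S$ gives $M$ as a graph over $(x,y)$, and \eqref{skew} becomes \eqref{main}. This proves (b).

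For uniformly distributed initial spins, the transverse components of the group means are almost surely nonzero, and their phases are independent and uniform. Hence a compact set of relative volume greater than $1-\Delta$ has all these components nonzero and their phases in $\Theta$. By Lemma~\ref{lem:phase}, its trajectories converge to the torus with asymptotic phases near $\Theta$. By (P), they converge to rotated copies of $M$. This proves (c).

Finally, (d) follows from Lemma~\ref{lem:qp} and \eqref{omega}, because Lemma~\ref{lem:master} gives normal attraction for all $\nu$ at once. \qed

\subsection{Lyapunov Exponents: Proof of Theorem~\ref{th2}}

\subsubsection{Chaos of Order $q$}

There is a smooth vector field on $\T^3$ with a hyperbolic strange attractor, which has one expanding direction \cite{NRT}. This property is $C^1$-open, so we can fix a trigonometric polynomial $X_1$ that has it. The construction above uses at most $n_0$ base, guide and ring frequencies for $X_1$, where $n_0$ is an absolute constant.

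Make $q$ copies of the construction and add one master pair, taking all the numbers $u$ and $\xi$ jointly rationally independent. In any resonance, the terms from each copy must cancel among themselves. A resonance involving different copies therefore cancels in pairs, and it is a mirror resonance. Thus the copies decouple on $S$. Proceeding as in Sect.~\ref{sec:proof}, we obtain \eqref{skew} with $\tilde X$ the product of $q$ fields close to $X_1$. Lemma~\ref{lem:master} synchronizes all copies at once.

There are at most $2(qn_0+1)$ distinct frequencies. When the intensities are scaled by $g$,
\[
P=\sum_j\Big(\frac W2+\frac{gI_j}{W}\Big)
\]
takes every value above $(qn_0+1)W$ as $g$ ranges over $(0,\infty)$. We may therefore take $C=n_0+2$. Alternatively, we can round the sizes as before and use equal ensembles.

It remains to carry the expansion over to \eqref{mf}. Call a compact invariant set \emph{$q$-expanding} if, for some $\chi>0$, its perturbations split into two continuous invariant bundles of the following kind. One has dimension $q$ and grows at a uniform rate above $\chi$. The other grows at a uniform rate below $\chi$. This property is preserved when the linearized equations are extended, in block triangular form, by neutral or contracting directions. It is also equivalent to a cone condition, which extends to a neighborhood and survives $C^1$-small perturbations \cite[Chap.~6]{KH}.

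The product of the $q$ hyperbolic attractors is $q$-expanding. Adding the neutral angles $y,\Phi$ and the contracting angles $\vartheta,\zeta$ gives a $q$-expanding attracting set of the phase model. Its cones and a trapping neighborhood can be chosen invariant under the rotation $\Omega$. They therefore remain valid for \eqref{phase} at small $\eps$. All directions transverse to the torus contract, so \eqref{mf} has a $q$-expanding attracting set. The cone condition gives $q$ expanding directions along every trajectory in a trapping neighborhood.

This set lies in the rotated copies of $S$, which are normally attracting and belong to the synchronization manifold. Its conditional exponents are therefore negative. The trapping and cone conditions survive every small change of parameters. If the change is mirror symmetric, (P) applies within each slice \eqref{sync}, and uniqueness shows that the synchronization remains exact. This proves (a).

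\subsubsection{Upper Bound}

We use the trace formula for the growth of volumes \cite[Chap.~V]{Temam}, with the norm $\|\delta\bm s\|^2=\sum_jp_j|\delta\bm s^j|^2$. The linearization of \eqref{mf} is a sum of three operators. The first rotates each $\delta\bm s^j$ and is antisymmetric. The second is the damping, which is at most $-W/2$. The third is the composition
\[
\delta\bm s\ \mapsto\ \delta E=\sum_kp_k\delta s_+^k\ \mapsto\ \big(s_z^j\,\delta E,\ -\Rea(s_+^j\overline{\delta E})\big)_j .
\]
Each of these two maps has norm at most $\sqrt P$. The composition has real rank at most two, so its trace on any subspace is at most $2P$.

Hence $k$-dimensional volumes grow at a rate at most $2P-kW/2$. If $k$ exponents are positive, this number must be positive, so $k<4P/W$. This proves (b). \qed

\section{Discussion}

We have shown that one bad cavity mode can sustain synchronized motion of unlimited complexity, and that the level spacings are enough to control it. Taking $X$ in Theorem~\ref{th1} to have a hyperbolic attractor, one finds quasiperiodic and chaotic motion on the same attracting synchronized torus. They are separated by a relative retuning of order $\eps^3$. The small perturbation postulated by Ruelle, Takens and Newhouse is thus supplied by four-wave mixing. By Theorem~\ref{th2}, the maximal order of synchronized chaos lies between $\lfloor P/(CW)\rfloor$ and $4P/W$. The upper bound also applies to unsynchronized motion, so synchronization costs at most a constant factor.

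The results have three limitations. First, the construction uses many ensembles, and we have not optimized $C$. It does not prove the bifurcation sequence reported for two ensembles in \cite{PAY2}. Second, the prescribed flow is reproduced approximately and is accompanied by the angles $y$. The chaotic attracting sets are therefore partially hyperbolic rather than Axiom A. Third, the slow rates are of order $\eps^2$ and the detunings of order $1/\eps$. The limits of large atom number and large cavity linewidth must be taken first.

Equation \eqref{four} offers a test of the mechanism with only four ensembles. It would be useful to find the smallest number of ensembles that supports synchronized chaos of order two, and to determine how many atoms are needed for the slow dynamics to outlast quantum phase diffusion.

\appendix

\section{Calculation of the Phase Equations}\label{app}

Here we prove Lemma~\ref{lem:phase}. In the variables $e_j=p_js^j_+$ and $h_j=p_js^j_z-\gamma$, Eqs.~\eqref{mf} read
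\begin{equation}\label{eh}
\begin{aligned}
\dot e_j&=\imath\omega_je_j+\gamma(E-e_j)+h_jE,\qquad E=\sum_ke_k,\\
\dot h_j&=I_j-2\gamma h_j-\Rea(e_j\bar E).
\end{aligned}
\end{equation}

\paragraph{Normal form}
First set $\omega_j=\Omega_j/\eps$. Write \eqref{eh} as $\dot z=\eps^{-1}Lz+\mathcal F(z)$, where $L$ rotates $e_j$ at frequency $\Omega_j$ and $\mathcal F$ has degree two. Substitute
\[
(e,h)=(a,b)+\eps z^{(1)}+\eps^2z^{(2)}+\eps^3z^{(3)},
\]
where $z^{(s)}=(e^{(s)},h^{(s)})$ are polynomials in $a,\bar a,b$.

Assign the frequencies $\Omega_k,-\Omega_k,0$ to $a_k,\bar a_k,b_k$. The mismatch of a monomial is its total frequency, minus $\Omega_j$ if it stands in the component $e_j$. A monomial is resonant if its mismatch is zero. Let $\mathcal D$ multiply each monomial by $\imath$ times its mismatch. The new vector field is
\[
\eps^{-1}L+\mathcal F_0+\eps\mathcal F_1+\eps^2\mathcal F_2+O(\eps^3),
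\]
with all derivatives on compact sets, provided that
\begin{align*}
\mathcal Dz^{(1)}+\mathcal F_0&=\mathcal F,\\
\mathcal Dz^{(2)}+\mathcal F_1&=D\mathcal F\,z^{(1)}-Dz^{(1)}\mathcal F_0,\\
\mathcal Dz^{(3)}+\mathcal F_2&=D\mathcal F\,z^{(2)}+\tfrac12D^2\mathcal F(z^{(1)},z^{(1)})-Dz^{(2)}\mathcal F_0-Dz^{(1)}\mathcal F_1 .
\end{align*}
We put the resonant monomials into the $\mathcal F_s$ and the others into the $z^{(s)}$. Only finitely many denominators occur. The terms $Dz^{(s)}\mathcal F_{s'}$ are nonresonant. For the same reason, the two small rotations in \eqref{omega} are simply added to $\mathcal F_1$ and $\mathcal F_2$. The procedure respects the axial and exchange symmetries.

\paragraph{Orders zero and one}
With $\Omega_{jk}=\Omega_j-\Omega_k$,
\begin{gather*}
\mathcal F_0:\qquad\dot a_j=b_ja_j,\qquad\dot b_j=I_j-2\gamma b_j-|a_j|^2,\\
e^{(1)}_j=(\gamma+b_j)\sum_{k\ne j}\frac{a_k}{\imath\Omega_{kj}},\qquad
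h^{(1)}_j=-\frac12\sum_{k\ne j}\Big(\frac{a_j\bar a_k}{\imath\Omega_{jk}}+\frac{\bar a_ja_k}{\imath\Omega_{kj}}\Big).
\end{gather*}
The field $\mathcal F_0$ vanishes on the torus $\mathcal T_0=\{b_j=0,\ |a_j|^2=I_j\}$.

At the next order, a resonant term $\bar a_ja_ka_m$ with $k,m\neq j$ has a coefficient proportional to $1/\Omega_{kj}+1/\Omega_{mj}$, which is zero. The resonant part of the $b_j$ equation is the real part of an imaginary number. What remains is a pure frequency shift,
\begin{equation}\label{F1}
\mathcal F_1:\qquad\dot a_j=-\imath a_j\sum_{k\ne j}\frac{(\gamma+b_j)(\gamma+b_k)-|a_k|^2/2}{\Omega_{jk}},\qquad\dot b_j=0 .
\end{equation}
On $\mathcal T_0$ it cancels the middle term of \eqref{omega}.

\paragraph{Order two}
We need $\mathcal F_2$ only on $\mathcal T_0$, where the terms containing $\mathcal F_0$ drop out. Put $\mathcal A=\sum_ka_k$ and $E^{(1)}=\sum_ke^{(1)}_k$. The $a_j$ component of $\mathcal F_2$ is the resonant part of
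\begin{equation}\label{F2}
\gamma\sum_{i\ne j}e^{(2)}_i+h_j^{(1)}E^{(1)}+h_j^{(2)}\mathcal A .
\end{equation}
Here $\mathcal De_i^{(2)}$ and $\mathcal Dh_j^{(2)}$ are the nonresonant parts of
\[
\gamma\big(E^{(1)}-e^{(1)}_i\big)+h_i^{(1)}\mathcal A
\qquad\text{and}\qquad
-2\gamma h_j^{(1)}-\Rea\big(e_j^{(1)}\bar{\mathcal A}+a_j\bar E^{(1)}\big),
\]
respectively.

Every term of \eqref{F2} is linear or cubic in $a,\bar a$. Its coefficient is real, because it involves two divisions by $\imath$. Every cubic term is $\gamma\,a_k\bar a_la_m$ times a function of the $\Omega$'s. The resonant terms $a_j$ and $a_j|a_l|^2$ do not change the phase of $a_j$. The other resonant terms give \eqref{V}.

Now let $j,k,l,m$ be distinct and resonant. Put $\alpha=\Omega_{kl}=\Omega_{jm}$ and $\beta=\Omega_{ml}=\Omega_{jk}$, so that $\alpha+\beta=\Omega_{jl}$. The monomial $a_k\bar a_la_m$ enters the first sum in \eqref{F2} through $h_i^{(1)}\mathcal A$ with $i=k,m,l$. The three contributions are
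\[
-\frac\gamma2\,\frac{1}{\imath\alpha}\,\frac1{\imath\beta},\qquad
-\frac\gamma2\,\frac{1}{\imath\beta}\,\frac1{\imath\alpha},\qquad
-\frac\gamma2\Big(\frac1{\imath\alpha}+\frac1{\imath\beta}\Big)\frac1{\imath(\alpha+\beta)} .
\]
Each equals $\gamma/(2\alpha\beta)$. The second term of \eqref{F2} always contains $a_j$ or $\bar a_j$ and does not contribute.

In the third term, only $-\Rea(e_j^{(1)}\bar{\mathcal A})$ can produce a monomial without the index $j$. It gives $a_k\bar a_l$ in $h_j^{(2)}$ the coefficient
\[
-\frac\gamma2\Big(-\frac1{\imath\beta}+\frac1{\imath(\alpha+\beta)}\Big)\frac1{\imath\alpha}=-\frac{\gamma}{2\beta(\alpha+\beta)} .
\]
Adding the same expression with $k$ and $m$ exchanged gives $-\gamma/(2\alpha\beta)$. The total is $\gamma/(\alpha\beta)$, which is \eqref{coef}.

\paragraph{The invariant torus}
Put $a_j=(\sqrt{I_j}+\eps\hat a_j)e^{\imath\theta_j}$ and $b_j=\eps\hat b_j$, with real $\hat a_j,\hat b_j$. For bounded $\hat a,\hat b$, the exact equations become
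\begin{gather*}
\frac{d\hat a_j}{dt}=\sqrt{I_j}\,\hat b_j+O(\eps),\qquad
\frac{d\hat b_j}{dt}=-2\sqrt{I_j}\,\hat a_j-2\gamma\hat b_j+O(\eps),\\
\dot\theta_j=\frac{\Omega_j}\eps+\eps^2\big[\nu_j+V_j(\theta)+\Lambda_j(\hat a,\hat b)+O(\eps)\big].
\end{gather*}
The linear functions $\Lambda_j$ come from \eqref{F1}. The linear system for $(\hat a_j,\hat b_j)$ is exponentially stable. By (P) there is a normally attracting graph $(\hat a,\hat b)=o(1)$ over $\theta$, and on it \eqref{phase} holds. It is unique, so it respects the symmetries.

Finally, under $\mathcal F_0$ the phases are constant, and
\[
\frac{d}{dt}\Big(\frac{b_j^2}2+\frac{|a_j|^2}2-I_j\ln|a_j|\Big)=-2\gamma b_j^2 .
\]
By LaSalle's principle, every solution with all $a_j\ne0$ converges to $\mathcal T_0$. Applying (P) to $\mathcal F_0$ gives the statement about the basin and the asymptotic phases. \qed

\begin{thebibliography}{99}
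\bibitem{RT} D. Ruelle, F. Takens, On the nature of turbulence, Commun. Math. Phys. 20 (1971) 167.
\bibitem{NRT} S. Newhouse, D. Ruelle, F. Takens, Occurrence of strange Axiom A attractors near quasi periodic flows on $T^m$, $m\ge3$, Commun. Math. Phys. 64 (1978) 35.
\bibitem{Xu} M. Xu, D. A. Tieri, E. C. Fine, J. K. Thompson, M. J. Holland, Synchronization of two ensembles of atoms, Phys. Rev. Lett. 113 (2014) 154101.
\bibitem{PAY1} A. Patra, B. L. Altshuler, E. A. Yuzbashyan, Driven-dissipative dynamics of atomic ensembles in a resonant cavity: Nonequilibrium phase diagram and periodically modulated superradiance, arXiv:1811.01515.
\bibitem{PAY2} A. Patra, B. L. Altshuler, E. A. Yuzbashyan, Driven-dissipative dynamics of atomic ensembles in a resonant cavity: Quasiperiodic route to chaos and chaotic synchronization, arXiv:1909.01687.
\bibitem{PAY3} A. Patra, B. L. Altshuler, E. A. Yuzbashyan, Chaotic synchronization between atomic clocks, arXiv:1811.02148.
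\bibitem{Wang1} T. Wang et al., Feedback-induced nonlinear spin dynamics in an inhomogeneous magnetic field, arXiv:2302.05264.
\bibitem{Wang2} T. Wang, Z. Yu, Bifurcations of nonlinear dynamics in coupled twin spin masers, arXiv:2410.20087.
\bibitem{Wang3} T. Wang, Z. Luo, S. Zhang, Z. Yu, Nonlinear spin dynamics induced by feedback under continuous Larmor frequency distributions, arXiv:2410.20090.
\bibitem{Expt} X. Wang, H. Lu, H. Wang, Z. Luo, W. Zheng, Observation of nonlinear spin dynamics in dual-cell atomic gases, arXiv:2510.13218.
\bibitem{Lamb} W. E. Lamb, Jr., Theory of an optical maser, Phys. Rev. 134 (1964) A1429.
\bibitem{HI} F. C. Hoppensteadt, E. M. Izhikevich, Oscillatory neurocomputers with dynamic connectivity, Phys. Rev. Lett. 82 (1999) 2983.
\bibitem{KP} M. Komarov, A. Pikovsky, Dynamics of multifrequency oscillator communities, arXiv:1212.4601.
\bibitem{Smale} S. Smale, On the differential equations of species in competition, J. Math. Biol. 3 (1976) 5.
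\bibitem{Polacik} P. Pol\'a\v{c}ik, High-dimensional $\omega$-limit sets and chaos in scalar parabolic equations, J. Differential Equations 119 (1995) 24.
\bibitem{TdL} F. Torres de Lizaur, Chaos in the incompressible Euler equation on manifolds of high dimension, Invent. Math. 228 (2022) 687.
\bibitem{Fenichel} N. Fenichel, Persistence and smoothness of invariant manifolds for flows, Indiana Univ. Math. J. 21 (1971) 193.
\bibitem{HPS} M. W. Hirsch, C. C. Pugh, M. Shub, Invariant Manifolds, Lecture Notes in Mathematics 583, Springer, 1977.
\bibitem{Herman} M. R. Herman, Sur la conjugaison diff\'erentiable des diff\'eomorphismes du cercle \`a des rotations, Publ. Math. IH\'ES 49 (1979) 5.
\bibitem{KH} A. Katok, B. Hasselblatt, Introduction to the Modern Theory of Dynamical Systems, Cambridge University Press, 1995.
\bibitem{Temam} R. Temam, Infinite-Dimensional Dynamical Systems in Mechanics and Physics, 2nd ed., Springer, 1997.
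\end{thebibliography}

\end{document}
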